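\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\CBs}{{\mathcal B}_{\mathrm{sub}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\HF}{\operatorname{HF}}
\newcommand{\Hs}{\operatorname{H}}
\newcommand{\htop}{\operatorname{h_{top}}}

\begin{document}

\title[A short proof of \c{C}ineli's theorem]{A short proof of \c{C}ineli's theorem on generalized pseudo-rotations}
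\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\c{C}ineli constructed Hamiltonian diffeomorphisms of positive topological entropy such that no iterate has a finite bar in its Floer barcode. We give a shorter proof of his theorem. The barcode is read off from a single inequality, which compares the Hamiltonian with a small function. Neither a deformation argument nor Morse--Bott Floer theory is needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

The purpose of this note is to simplify the proof of the main theorem of \cite{Ci}, which shows that Floer barcodes can fail to detect positive topological entropy.

The theorem starts from an arbitrary Hamiltonian diffeomorphism $\varphi$ of a closed symplectically aspherical manifold $M$. It produces a Hamiltonian diffeomorphism of the product of $M$ with Zehnder's irrational torus \cite{Ze} whose restriction to an invariant hypersurface has $\varphi$ as a factor. Nevertheless, all iterates of the new map have the same fixed points, are Morse--Bott non-degenerate, and have no finite bars. In the terminology which \cite{Ci} adopts from \cite{AS}, the map is a generalized pseudo-rotation.

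The interest of these maps comes from barcode entropy, introduced by \c{C}ineli, Ginzburg and G\"urel \cite{CGG}; see \cite{CGGM} for a recent survey. This invariant never exceeds the topological entropy, and the two coincide on closed surfaces. By \c{C}ineli's theorem, they can differ in dimension six and higher.

The only assertion of the theorem that is not an elementary calculation is the description of the barcode. We know of two earlier arguments for it, both in \cite{Ci}. The first, which is only indicated there, appeals to Po\'zniak's work on clean intersections \cite{Po}. The second tracks the barcode along two successive deformations. One of them carries the Hamiltonian on $M$, through non-zero Hamiltonians, to a small constant. The other simplifies the resulting autonomous function on the product. This requires controlling the spectrum along both families, together with a continuation principle for barcodes.

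Here we replace the two deformations and the continuation principle by one inequality. The action spectrum consists of just the minimum and the maximum of the Hamiltonian. Subtracting a suitable small function brings these two values strictly closer together, and by stability of barcodes this already determines every bar.

The construction and the calculation of the flow are \c{C}ineli's. The three general facts about barcodes that we use also underlie his second argument, although we take stability in its usual Lipschitz form where continuity suffices for him. Comparison with a small Morse function or with a model Hamiltonian is a familiar device; see, e.g., \cite{Oh,KL,Ke}. The way we exclude finite bars is an instance of Usher's Lipschitz estimate for the boundary depth \cite[Thm.~1.4]{Us}. Our contribution is the observation that one such comparison, \eqref{eq:key} below, is enough.

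\section{Main results}
\label{sec:main}

We recall the construction from \cite{Ci}. It depends on the following data:
\begin{itemize}
\item[--] a closed symplectic manifold $(M,\omega)$ which is symplectically aspherical;
\item[--] Zehnder's torus $(\T^{2n},\omega_{irr})$, $n\geq 2$, with coordinates $(z,\theta)\in\T^{2n-1}\times\R/\Z$, described in Remark \ref{rmk:torus};
\item[--] a Morse function $\alpha$ on $\R/\Z$ whose only critical points are its minimum $\theta_1$ and its maximum $\theta_2$;
\item[--] a smooth function $\beta$ on $\R$ which vanishes at $\alpha(\theta_1)$ and $\alpha(\theta_2)$, and a point $\eta\in\R/\Z$ with $\beta(\alpha(\eta))=1$.
\end{itemize}
Write $P=M\times\T^{2n-1}$, and equip $W=M\times\T^{2n}=P\times\R/\Z$ with the form $\omega\oplus\omega_{irr}$. Given $H\in C^\infty(\R/\Z\times M)$, choose a constant
\[
C>m:=\max_{t,p,\theta}\,\bigl|\beta'(\alpha(\theta))\,H(t,p)\bigr|
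\]
and define a Hamiltonian on $W$ by
\begin{equation}
\label{eq:F}
F(t,p,z,\theta)=C\alpha(\theta)+\beta(\alpha(\theta))\,H(t,p).
\end{equation}

\begin{Remark}
The Hamiltonian $\mathcal F(H)$ of \cite{Ci} is \eqref{eq:F} with $C=C_H:=2\max|H\beta'|$. If $H\not\equiv0$, then $C_H\geq 2m>m$, because $\beta$ is not constant on the range of $\alpha$. Thus this choice is allowed. If $H\equiv 0$, then $\mathcal F(H)\equiv0$ generates the identity. That case has to be excluded from assertion (1) below, as is tacitly done in \cite{Ci}, and the other assertions are then trivial.
\end{Remark}

\begin{Remark}
\label{rmk:iteration}
Replacing $(H,C)$ by $(H^{\sharp k},kC)$ multiplies $m$ by $k$ and turns $F$ into its $k$-th iterate $F^{\sharp k}$. Hence the class of Hamiltonians \eqref{eq:F} is closed under iteration.
\end{Remark}

\begin{Theorem}[\c{C}ineli \cite{Ci}]
\label{thm:main}
For every $H$ and every $C>m$, the following hold.
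\begin{enumerate}
\item The fixed point set of $\varphi_F$ is $Y:=P\times\{\theta_1,\theta_2\}$.
\item The map $\varphi_F$ is Morse--Bott non-degenerate, that is, $\ker(D_y\varphi_F-\id)=T_yY$ for all $y\in Y$.
\item $\Spec(F)=\{C\alpha(\theta_1),C\alpha(\theta_2)\}$.
\item Every bar in the Floer barcode of $F$ is infinite, and exactly $N:=\dim\Hs_*(P)$ bars begin at each of the two points of $\Spec(F)$.
\item For all $p\in M$ and $z\in\T^{2n-1}$, the $M$-component of $\varphi_F(p,z,\eta)$ is $\varphi_H(p)$.
\end{enumerate}
\end{Theorem}

Assertions (1)--(3) and (5) are visible from a formula for $\varphi_F$. The idea behind (4) is as follows. Normalize $\alpha$ to have range $[-1,1]$. Then $F$ has range $[-C,C]$ and spectrum $\{\pm C\}$, so a finite bar would have length $2C$. Comparing $F$ with the zero Hamiltonian bounds the length of a finite bar by $2C$, which just fails to be a contradiction. Comparing it instead with $\eps\alpha$, whose sublevel sets produce no finite bars, makes the bound strict.

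\begin{Corollary}[\cite{Ci}]
\label{cor}
In the same setting:
\begin{enumerate}[label=(\roman*)]
\item every periodic point of $\varphi_F$ is fixed;
\item every iterate $\varphi_F^k$, $k\in\N$, is Morse--Bott non-degenerate with fixed point set $Y$;
\item $Y$ is the critical set of a perfect Morse--Bott function on $W$;
\item no iterate of $\varphi_F$ has a finite bar, so the barcode entropy of $\varphi_F$ vanishes;
\item $\htop(\varphi_F)\geq\htop(\varphi_H)$.
\end{enumerate}
\end{Corollary}

Indeed, (i), (ii) and (iv) are the theorem applied to $F^{\sharp k}$; see Remark \ref{rmk:iteration}. The function $\alpha(\theta)$ serves for (iii), since $\dim\Hs_*(Y)=2N=\dim\Hs_*(W)$. Finally, the compact hypersurface $P\times\{\eta\}$ is invariant by \eqref{eq:map} below, and by (5) the restriction of $\varphi_F$ to it has $\varphi_H$ as a factor. This gives (v).

\begin{Remark}[Zehnder's torus \cite{Ze}]
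\label{rmk:torus}
On $\T^{2n}=\R^{2n}/\Z^{2n}$ take coordinates $z=(x_1,y_1,\dots,x_{n-1},y_{n-1},x_n)$ and $\theta=y_n$. Fix a vector
\[
v=(a_1,b_1,\dots,a_{n-1},b_{n-1},1)\in\R^{2n-1}
\]
with rationally independent entries. The symplectic form used in \cite{Ci} can be written as
\[
\omega_{irr}=d\theta\wedge dx_n+\sum_{i=1}^{n-1}(dy_i-b_i\,dx_n)\wedge(dx_i-a_i\,dx_n).
\]
The one-forms in parentheses vanish on the constant vector field $X=(v,0)$, so $\omega_{irr}(X,\cdot)=-d\theta$. Since $a_1$ is irrational,
\begin{equation}
\label{eq:irr}
sv\in\Z^{2n-1}\ \text{ only for } s=0.
\end{equation}
\end{Remark}

\section{Preliminaries}
\label{sec:prelim}

\subsection{Conventions and notation}
Homology is taken with coefficients in $\F_2$, and $\|\cdot\|$ denotes the supremum norm. In this section $(W,\Omega)$ is any closed symplectically aspherical manifold, meaning that $[\Omega]$ and $c_1(TW)$ vanish on $\pi_2(W)$. The product in Section \ref{sec:main} is of this kind because $\pi_2(\T^{2n})=0$.

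A Hamiltonian $G\in C^\infty(\R/\Z\times W)$ has vector field $X_G$ given by $\Omega(X_G,\cdot)=-dG_t$, isotopy $\varphi_G^t$ and time-one map $\varphi_G$. The Hamiltonian $G^{\sharp k}(t,\cdot)=kG(kt,\cdot)$ generates $\varphi_G^k$. The action of a loop $x$ bounding a disk $A$ is
\[
-\int_A\Omega+\int_0^1G(t,x(t))\,dt,
\]
and $\Spec(G)$ is the set of actions of the contractible one-periodic orbits of $X_G$.

\subsection{Filtered Floer homology and barcodes}
\label{sec:barcodes}
A barcode is a multiset of finite bars $(a,b]$, $a<b$, and infinite bars $(a,\infty)$. Two barcodes are \emph{$\delta$-matched} if, after discarding some bars of length less than $2\delta$, the remaining bars can be paired off so that corresponding endpoints differ by less than $\delta$. In particular, infinite bars are paired with infinite bars. The bottleneck distance $d$ is the infimum of such $\delta$.

We write $\CB(G)$ for the barcode of the filtered Floer homology $a\mapsto\HF^{(-\infty,a)}(G)$. For degenerate $G$ it is defined by continuity from the non-degenerate case. Adding a constant to $G$ shifts $\CB(G)$ by that constant. For a smooth function $f$ on $W$, we write $\CBs(f)$ for the barcode of $a\mapsto\Hs_*(\{f<a\})$. We use three standard facts; see \cite{PS,PRSZ} for background.

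\begin{enumerate}[label=(B\arabic*)]
\item \emph{Stability} (\cite{PS}, \cite[Sec.~3.2]{LSV}; for sublevel sets, \cite{CEH}). For any Hamiltonians $G_0,G_1$ and smooth functions $f_0,f_1$,
\[
d\bigl(\CB(G_0),\CB(G_1)\bigr)\leq\|G_0-G_1\|,\qquad
d\bigl(\CBs(f_0),\CBs(f_1)\bigr)\leq\|f_0-f_1\|.
\]
\item \emph{Spectrality} (\cite[Sec.~2]{PS}). For any Hamiltonian $G$, degenerate or not, the finite endpoints of the bars of $\CB(G)$ belong to $\Spec(G)$.
\item \emph{Small Morse functions} (\cite[Sec.~7]{SZ}, \cite[Sec.~8.2]{PRSZ}). If $f$ is a Morse function on $W$, then $\CB(\eps f)=\CBs(\eps f)$ for all sufficiently small $\eps>0$.
\end{enumerate}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

We begin with (1)--(3) and (5), following \cite{Ci}. Put $\rho=\beta\circ\alpha$ and $g(t,p,\theta)=C+\beta'(\alpha(\theta))H(t,p)$, so that $g\geq C-m>0$. Differentiating \eqref{eq:F} gives
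\[
X_F=\rho(\theta)\,X_H+\alpha'(\theta)\,g\,X.
\]
Hence $\theta$ is constant along the flow, and
\begin{equation}
\label{eq:map}
\varphi_F(p,z,\theta)=\bigl(\varphi_{\rho(\theta)H}(p),\ z+\alpha'(\theta)\,\tau(p,\theta)\,v,\ \theta\bigr),
\end{equation}
where $\tau(p,\theta)=\int_0^1 g\bigl(t,\varphi^t_{\rho(\theta)H}(p),\theta\bigr)\,dt$ is smooth and positive.

Setting $\theta=\eta$ gives (5). By \eqref{eq:irr} and \eqref{eq:map}, a fixed point must satisfy $\alpha'(\theta)=0$, so it lies in $Y$. Conversely, $\alpha'$ and $\rho$ vanish at $\theta_i$, so each point of $P\times\{\theta_i\}$ is a constant orbit, with action $C\alpha(\theta_i)$. This proves (1) and (3). At such a point $y$, the map $D_y\varphi_F-\id$ vanishes on the hyperplane $T_yY$, and it sends $\partial_\theta$ to a vector with $z$-component $\alpha''(\theta_i)\,\tau v\neq0$. This proves (2).

We turn to (4), regarding $\alpha$ as a function on $W$. We may assume that $\alpha$ has range $[-1,1]$. Indeed, replacing $\alpha$, $\beta(s)$, $C$ by $(\alpha-c)/r$, $\beta(rs+c)$, $rC$ with $r>0$ preserves the hypotheses and changes $F$ by a constant.

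Let $0<\eps<C-m$. For each $(t,p)$, the function $s\mapsto(C-\eps)s+\beta(s)H(t,p)$ is increasing on $[-1,1]$ and equals $\pm(C-\eps)$ at $s=\pm1$. Therefore
\begin{equation}
\label{eq:key}
\|F-\eps\alpha\|=C-\eps.
\end{equation}
Fix a Morse function $f$ on $W$ with $\|f-\alpha\|\leq1/4$, and then take $\eps$ small enough for (B3) to apply to $f$. By (B1) and \eqref{eq:key},
\[
d\bigl(\CB(F),\CBs(\eps\alpha)\bigr)\leq\|F-\eps f\|+\|\eps f-\eps\alpha\|\leq(C-\eps)+\frac{\eps}{4}+\frac{\eps}{4}<C.
\]
Thus $\CB(F)$ and $\CBs(\eps\alpha)$ are $C$-matched.

As $a$ increases through $-\eps$ and then $\eps$, the set $\{\eps\alpha<a\}$ is first empty, then the product of $P$ with an arc, and then $P\times\R/\Z$. By the K\"unneth formula, $\CBs(\eps\alpha)$ consists of $N$ copies of $(-\eps,\infty)$ and $N$ copies of $(\eps,\infty)$.

By (3) and (B2), each bar of $\CB(F)$ is $(-C,C]$, $(-C,\infty)$ or $(C,\infty)$. The bar $(-C,C]$ is too long to be discarded and has no finite bar to be paired with, so it does not occur. The bar $(\pm C,\infty)$ cannot be paired with $(\mp\eps,\infty)$, as their left endpoints are $C+\eps$ apart. So the matching pairs the copies of $(\pm C,\infty)$ bijectively with the $N$ copies of $(\pm\eps,\infty)$, which proves (4). \qed

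\end{document}
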